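\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}
\title{Three-coloring graphs of girth five in a disk:\\ the exact size of the largest obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a $3$-coloring of a cycle of length $\ell$ in a plane graph of girth at least five
cannot be extended to the whole graph. We prove that it already fails to extend to a subgraph with at
most $2\ell+3\lfloor \ell/2\rfloor-20$ vertices. This bound is attained for every $\ell\ge 8$.
Dvo\v{r}\'ak, Kr\'al' and Thomas obtained the bound $1715\ell$, and Dvo\v{r}\'ak and Kawarabayashi
lowered the coefficient of $\ell$ to $37/3$. Our result shows that the optimal coefficient is $7/2$.
\end{abstract}

\section{Introduction}

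We study the minimal reasons why a precoloring of a cycle in a plane graph may fail to extend to a
$3$-coloring. The subject begins with a theorem of Gr\"otzsch~\cite{Gro}.

\begin{theorem}\label{thm:gro}
Planar graphs without triangles are $3$-colorable.
\end{theorem}

Thomassen~\cite{Tho03} proved that only finitely many $4$-critical graphs of girth at least five embed
in any given surface. A central step is to bound the size of a minimal obstruction to extending a
coloring from the boundary of a disk, and his bound is $2^{O(\ell^2)}$ for a boundary of length $\ell$.
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} found a linear bound, which they used in~\cite{DKT3} to
bound the size of these $4$-critical graphs linearly in the genus.

\begin{theorem}\label{thm:dkt}
If a $3$-coloring of a cycle $C$ of length $\ell$ does not extend to a plane graph $G\supseteq C$ of girth
at least five, then it does not extend to some subgraph of $G$ that contains $C$ and has at most
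$1715\ell$ vertices.
\end{theorem}

Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} replaced $1715\ell$ by $(37\ell-320)/3$ for $\ell\ge10$, even for
list-coloring. Linear bounds of this kind are the starting point of the theory of hyperbolic families of
Postle and Thomas~\cite{PT}. They are also known for list-coloring with two precolored cycles~\cite{Pos}
and for correspondence coloring~\cite{PS}. Exact information has been limited to short cycles.
The obstructions with $\ell\le12$ were determined by Walls~\cite{Wal}, Thomassen~\cite{Tho03}, and
Dvo\v{r}\'ak and Kawarabayashi~\cite{DK}, and those with $\ell\le 16$ were listed by Dvo\v{r}\'ak and
Lidick\'y~\cite{DL} using a computer. We determine the best bound in Theorem~\ref{thm:dkt} for every~$\ell$.

\begin{theorem}\label{thm:main}
Suppose that a $3$-coloring $\phi$ of a cycle $C$ of length $\ell$ does not extend to a plane graph
$G\supseteq C$ of girth at least five. Then $\ell\ge8$, and $\phi$ does not extend to some subgraph of $G$ that
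contains $C$ and has at most
\[2\ell+3\lfloor \ell/2\rfloor-20\le \tfrac72\ell-20\]
vertices. For every $\ell\ge8$ there exist $G$, $C$ and $\phi$ for which
$2\ell+3\lfloor \ell/2\rfloor-20$ vertices are needed.
\end{theorem}

The upper bound follows by Euler's formula from a statement about edge density. Given a proper subgraph
$S$ of $G$, we call $G$ \emph{$S$-critical} if for every proper subgraph $G'$ of $G$ containing $S$, some
$3$-coloring of $S$ extends to $G'$ but not to $G$.

\begin{theorem}\label{thm:density}
Let $S$ be a non-empty connected subgraph of a planar graph $G$ of girth at least five.
If $G$ is $S$-critical, then
\[|E(G)\setminus E(S)|\ge \tfrac95\,|V(G)\setminus V(S)|+1.\]
\end{theorem}

The proof combines the potential method of Kostochka and Yancey~\cite{KY} with discharging.
For girth five, potentials based on the ratio $5/3$ and on small perturbations of it were used by Liu and
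Postle~\cite{LP} and by Postle~\cite{Pos}. We work directly with the extremal ratio $9/5$, so our reductions
may lose nothing at all. The reductions in Lemmas~\ref{lem:cubicface}--\ref{lem:pent} are versions of the
configurations R1--R4 of~\cite{DKT}, which go back to~\cite{Gro,Tho94}. We also take from~\cite{DKT} the idea
that a longer face pays for an adjacent $5$-face with four vertices of degree three. The new work lies in
showing that these reductions are lossless, and in finding enough further lossless reductions, most of them
next to the precolored subgraph. The only coloring result we assume is Theorem~\ref{thm:gro}.
Since we identify vertices, the proof does not apply to list-coloring.

Section~\ref{sec:def} restates the problem in terms of rooted graphs. Sections~\ref{sec:min}
and~\ref{sec:red} develop the tools for studying a minimal counterexample. In Sections~\ref{sec:conf}
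and~\ref{sec:outer} we exclude a number of configurations from it, and in Section~\ref{sec:disch} we reach a
contradiction by discharging. Theorems~\ref{thm:main} and~\ref{thm:density} are derived in Section~\ref{sec:disk}.

\section{Definitions}\label{sec:def}

All colorings are proper and use the colors $1,2,3$. A \emph{rooted graph} is a loopless planar graph $G$ with a
distinguished vertex $z$, the \emph{root}, such that $G-z$ is simple and has no cycle of length less than
five. The edges at $z$ are \emph{spokes}. They may be parallel, and each is \emph{labeled} by a color.
A \emph{coloring} of $G$ is a coloring of $G-z$ in which no vertex receives the label of an incident spoke.
In a partial coloring, a vertex \emph{sees} a color along an incident edge if the edge is a spoke with that
label, or if its other end has that color.
A rooted graph is \emph{critical} if it has no coloring, but all its proper subgraphs containing $z$ do.
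Its \emph{potential} is
\[p(G)=5|E(G)|-9(|V(G)|-1).\]
Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:rooted}
Every critical rooted graph has potential at least five.
\end{theorem}

Let $K$ be a connected induced subgraph of a rooted graph $F$ with $z\in V(K)$, and let $\phi$ be a coloring
of $K$. The rooted graph $F/\phi$ is obtained by contracting $K$ into the root and labeling each new spoke by
the color of its former end in $K$. Its colorings correspond to the extensions of $\phi$ to $F$.

Finally, suppose that a connected plane graph of girth at least five is bounded by a cycle $C$, with $m$ edges
and $n$ vertices inside $C$. There are $m-n+1$ faces inside $C$, of total length $2m+|C|$. Each has length at
least five, and so
\begin{equation}\label{eq:euler}
|C|\ge 3m-5n+5.
\end{equation}

\section{A minimal counterexample}\label{sec:min}

Until the end of Section~\ref{sec:disch}, let $G$ be a critical rooted graph with $p(G)\le4$ and with as few
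vertices as possible. Let $H=G-z$. By criticality, $H$ is connected and its vertices have degree at least
three in $G$. By Theorem~\ref{thm:gro} there is a spoke, and so $G$ is connected.
Degrees are taken in $G$ unless we write $d_H$. A vertex of $H$ is \emph{cubic} if it has degree three.

A \emph{part} is a subgraph of $G$ containing $z$ and at least one other vertex. It is \emph{proper} if it
differs from $G$. For $P\subseteq H$, let $\pt P$ be the part formed by $P$, the root, and the spokes at the
vertices of $P$. Adding an edge to a part raises its potential by five, and adding a vertex with two edges
raises it by one.

\begin{lemma}\label{lem:chain}
Let $K$ be a connected part.
\begin{itemize}
\item[(a)] If $K\subseteq F\subseteq G$ and some coloring $\phi$ of $K$ does not extend to $F$, then there is a
connected part $K'$ with $K\subseteq K'\subseteq F$ and $p(K')\ge p(K)+5$.
\item[(b)] If $G=F_1\cup F_2$, $F_1\cap F_2=K$ and $F_1\ne K$, then $F_1$ is connected and $p(F_1)\ge p(K)+5$.
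\end{itemize}
\end{lemma}
\begin{proof}
(a) If $K$ is not induced in $F$, add an edge to it. Otherwise $F/\phi$ has a critical subgraph $J$, and
$p(J)\ge5$ by the minimality of $G$. Add to $K$ the edges and the non-root vertices of $J$.

(b) As $F_2\ne G$, it has a coloring, whose restriction to $K$ does not extend to $F_1$.
Apply (a), replace $K$ by $K'$ and $F_2$ by $F_2\cup K'$, and repeat until $K=F_1$.
\end{proof}

\begin{lemma}\label{lem:neg}
Every proper part has potential at most $-1$. A disconnected part has potential at most $-9$. This improves
to $-10$ if the part has an edge, and to $-14$ if it has at least three edges and no isolated vertex other than $z$.
\end{lemma}
\begin{proof}
For a connected proper part $K$, use Lemma~\ref{lem:chain}(b) with $F_1=G$ and $F_2=K$.
A component with $n$ vertices and $m$ edges that avoids $z$ contributes $5m-9n$ to the potential.
This is $-9$ for $n=1$, is $-13$ for $n=2$, and is at most $-17$ for $n\ge3$, because
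$m\le\max(n-1,\frac53(n-2))$. The claims follow by summing over components.
\end{proof}

Most arguments below end with a proper part of non-negative potential, or with a part of potential at least
five. Both are impossible by Lemma~\ref{lem:neg} and the choice of $G$.

\begin{lemma}\label{lem:ext}
Let $K$ be a part with $p(K)\ge-5$. Every coloring of $K$ extends to every proper part containing $K$.
In particular, in a coloring of $K$, no vertex outside $K$ sees the same color along two edges.
\end{lemma}
\begin{proof}
The part $K$ is connected, so the first claim follows from Lemmas~\ref{lem:chain}(a) and~\ref{lem:neg}.
If a vertex outside $K$ saw the same color along $e$ and $e'$, then an extension to $G-e$ would be a coloring of $G$.
\end{proof}

\section{Reductions}\label{sec:red}

Let $F$ be a part that misses at least one vertex of $G$. We consider four kinds of \emph{constraints} on
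colorings of $F$, where $x,y\in V(F)\setminus\{z\}$ and $\alpha$ is a color.
\begin{itemize}
\item The \emph{inequalities} $x\not\equiv y$ and $x\not\equiv\alpha$ require the color of $x$ to differ from the
color of $y$, or from $\alpha$. They are imposed by adding a \emph{new edge}, namely $xy$ or a spoke at $x$ labeled $\alpha$.
\item The \emph{equalities} $x\equiv y$ and $x\equiv\alpha$ require these colors to agree. The first is imposed by
identifying $x$ with $y$. The second is used only when $x$ has no spoke, and is imposed by identifying $x$
with the root and labeling its edges by $\alpha$.
\end{itemize}
A set of at most two constraints is \emph{admissible} if the resulting graph is planar and loopless, and has no
cycle of length three or four avoiding the root.

\begin{lemma}\label{lem:obst}
Suppose that no coloring of $F$ satisfies a given admissible set of constraints. Then $F$ contains a connected
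part $K$ with
\[p(K)\ge 5-5\mu-9\nu,\]
where $\mu$ is the number of inequalities all of whose vertices lie in $K$, and $\nu$ is the amount by which the
identifications decrease $|V(K)|$. No two edges of $K$ are parallel after the identifications, except for
spokes with different labels.
\end{lemma}
\begin{proof}
Impose the constraints, and take a minimal non-colorable subgraph $J$ containing the root. Its only parallel
edges are spokes with different labels. Hence $J$ is a critical rooted graph with fewer vertices than $G$, and
$p(J)\ge5$. Let $K\subseteq F$ consist of $z$, the old edges of $J$ with their ends, and the ends of the new edges of $J$.
Then $|E(K)|\ge|E(J)|-\mu$ and $|V(K)|=|V(J)|+\nu$, which gives the inequality.

The graph $J$ has at least three edges. If one of them is new, then $p(K)\ge-9$ and $K$ has an edge.
Otherwise $p(K)\ge-13$, and $K$ has at least three edges and no isolated vertex other than $z$.
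In both cases $K$ is connected by Lemma~\ref{lem:neg}.
\end{proof}

We call $K$ an \emph{obstruction}. Since $K$ is proper, $p(K)<0$. Therefore
\begin{equation}\label{eq:one}
\text{any single admissible inequality is satisfied by some coloring of $F$.}
\end{equation}
This applies in particular to $x\not\equiv\alpha$ whenever $F$ contains a spoke at $x$.

We say that a non-empty set $Z\subseteq V(H)$ is \emph{reduced} by a set of constraints if they are admissible for
$G-Z$, and every coloring of $G-Z$ satisfying them extends to $G$. Then no such coloring exists, and so $G-Z$
contains an obstruction. In all our applications the constraints can be drawn without crossings along the deleted
edges and through the faces under discussion. Hence we only verify the absence of short cycles.

\begin{lemma}\label{lem:grow}
Let $K$ be a part with $p(K)\ge-5$, let $Z$ be a connected set of vertices outside $K$ with a neighbor in $K$,
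and let $v\notin Z$ be a vertex of $H$ with a neighbor in $Z$. Suppose that for some coloring $\phi$ of $K$
and some color $\alpha$, every coloring of $G-Z$ that extends $\phi$ and satisfies $v\not\equiv\alpha$ extends to $G$.
Then there is a part $K'$ with $K\subseteq K'\subseteq G-Z$, $v\in V(K')$ and $p(K')\ge p(K)$.
\end{lemma}
\begin{proof}
We may assume $v\notin V(K)$. By Lemma~\ref{lem:neg}, $K$ is connected and induced. Add to $(G-Z)/\phi$ a spoke at $v$
labeled $\alpha$, drawn through $Z$. The result has a critical subgraph $J$, and $p(J)\ge5$.
By Lemma~\ref{lem:ext}, $J$ contains the new spoke. Add its other edges and its non-root vertices to $K$.
\end{proof}

No vertex of $H$ has two spokes, as they would form a colorable part of potential one. A vertex $v$ with a spoke is
\emph{marked}, and $\sigma(v)$ denotes the label of its spoke. A \emph{run} is a component of the subgraph
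of $H$ induced by the marked vertices. If $P$ is a path on $k$ marked vertices, then $p(\pt P)=k-5$.
We draw $G$ with $z$ in the outer face of $H$. From now on, a \emph{face} means an inner face of $H$; it is also a face of $G$.

\begin{lemma}\label{lem:runs}
The graph $H$ is $2$-connected. Let $O$ be its outer cycle. Every run is a subpath of $O$ with at most four vertices,
all with the same label.
\end{lemma}
\begin{proof}
The minimum degree of $H$ is at least two. If $v$ is a cutvertex of $H$, write $G=G_1\cup G_2$, where
$V(G_1)\cap V(G_2)=\{z,v\}$ and each $G_i$ misses a vertex. The sets of colors that $v$ can take in $G_1$ and in $G_2$
are non-empty and disjoint. Thus we may assume that $v$ has the same color $\alpha$ in all colorings of $G_1$.
There is a path from $v$ to $z$ in $G_2$, since otherwise $v$ could take every color in $G_2$.
Hence $v\not\equiv\alpha$ is admissible for $G_1$, contrary to~\eqref{eq:one}.

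Marked vertices lie on $O$. Let $x$ and $y$ be adjacent marked vertices. If $\sigma(x)\ne\sigma(y)$, then coloring
$\pt x$ by $\sigma(y)$ contradicts Lemma~\ref{lem:ext}. If $xy$ is a chord of $O$, then $H-\{x,y\}$ is
disconnected, and Lemma~\ref{lem:chain}(b) with $K=\pt{xy}$ yields a proper part of potential at least two.
Finally, a path on five marked vertices would give a colorable part of potential zero.
\end{proof}

\begin{lemma}\label{lem:short}
Every cycle of $H$ of length at most seven bounds a face. If such a cycle contains two consecutive edges of a face $f$,
then it bounds $f$. A cycle of $H$ of length eight has at most one edge inside it.
\end{lemma}
\begin{proof}
Let a cycle $C$ of $H$ have $m\ge1$ edges and $n$ vertices inside. Deleting them leaves a connected part, so
$5m-9n\ge5$ by Lemma~\ref{lem:chain}(b). By~\eqref{eq:euler}, $|C|\ge 3m-5n+5\ge 8+2n/5$.
Thus $|C|\ge8$, and $|C|=8$ forces $n=0$ and $m=1$. Two faces cannot share two consecutive edges, since the
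common end would have degree two in $G$.
\end{proof}

Hence faces of length at most seven are bounded by induced cycles. Also $H\ne O$ by Lemma~\ref{lem:runs}, and so $|O|\ge8$.
The next lemma lowers the cost of an identification from nine to four when the two vertices have a common neighbor on a face.

\begin{lemma}\label{lem:fold}
Let $xty$ be a path in the boundary of a face $f$.
\begin{itemize}
\item[(a)] Let $K$ be a connected part containing $x$ and $y$, but not both edges $xt$ and $ty$. Then there is a connected
part $K^+\supseteq K$ with $p(K^+)\ge p(K)+5$, and $p(K^+)\ge p(K)+6$ if $t\notin V(K)$. No vertex or edge of $f$ is added to $K$
except possibly $t$, $xt$ and $ty$. Moreover, $K^+$ avoids every connected set of vertices that meets $f$ and avoids $V(K)\cup\{t\}$.
\item[(b)] Let $Z$ be a connected set that meets $f$ and avoids $x$, $t$ and $y$. Then $Z$ is not reduced by $x\equiv y$ alone.
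If it is reduced by $x\equiv y$ together with an inequality, then $G-Z$ contains a part of potential at least $-4$ that
includes all vertices of both constraints.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $K'$ be the union of $K$ and the path $xty$. If $t\in V(K)$, take $K^+=K'$. Otherwise $p(K')=p(K)+1$.
Choose a cycle of $K'$ through $xty$. It separates $f$ from the remaining edges at $t$, and there is at least one such edge.
Let $K^+$ consist of $K'$ and everything on their side of the cycle, and apply Lemma~\ref{lem:chain}(b).

(b) An obstruction has negative potential, and so it contains $x$ and $y$. By (a) it extends to a part of $G-Z$ of potential
at least $1-5\mu$. Hence $\mu=1$.
\end{proof}

\section{Reducible configurations}\label{sec:conf}

A face of length five is a \emph{pentagon}, and any other face is \emph{long}. If a set $Z$ is understood and $v\in Z$ has
exactly one neighbor outside $Z$, we denote this neighbor by $v'$. If $v'=z$, then the ``color of $v'$'' means $\sigma(v)$.
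We often use the following observation.
\begin{equation}\label{eq:two}
\parbox{0.85\linewidth}{A coloring of all but two adjacent cubic vertices extends to them, unless both see the same two distinct colors.}
\end{equation}

\begin{lemma}\label{lem:cubicface}
No face of length five or seven has only unmarked cubic vertices.
\end{lemma}
\begin{proof}
Let $Z=\{v_1,v_2,\ldots\}$ be the vertex set of such a face, in cyclic order. By Lemma~\ref{lem:short}, the distance from
$v_1'$ to $v_3'$ in $H-Z$ is at least four. By~\eqref{eq:one}, $G-Z$ has a coloring with $v_1'\not\equiv v_3'$.
Then $v_i'\not\equiv v_{i+1}'$ for some $i$. Give $v_{i+1}$ the color of $v_i'$, and continue greedily around the face, ending at $v_i$.
This colors $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hex}
If $v_1v_2\ldots v_6$ bounds a face, then $v_1$, $v_3$ and $v_5$ are not all cubic.
\end{lemma}
\begin{proof}
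Otherwise $\{v_1,v_3,v_5\}$ is reduced by $v_2\equiv v_4$ and $v_4\equiv v_6$, which are admissible by Lemma~\ref{lem:short}.
An obstruction contains at least two of $v_2,v_4,v_6$. If it contains exactly two, then Lemma~\ref{lem:fold}(a) gives a proper part
of potential at least $-4+6$. If it contains all three, then three applications give a part of potential at least $-13+18=5$.
\end{proof}

\begin{lemma}\label{lem:pent}
Let $vabcd$ be a pentagon in which $a,b,c,d$ are unmarked and cubic. Then no other pentagon contains the edge $bc$.
\end{lemma}
\begin{proof}
Let $Z=\{a,b,c,d\}$, and suppose that $b'bcc't$ is a pentagon. A coloring of $G-Z$ in which $v$ has the color of $a'$ or $d'$
extends greedily along $Z$. We claim that $Z$ is reduced by $b'\equiv c'$ and $a'\not\equiv d'$.
For the extension we may assume that $v,a',d'$ have distinct colors. Give $a$ the color of $d'$ and $d$ the color of $a'$,
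and use~\eqref{eq:two}.

By Lemma~\ref{lem:short}, $b'tc'$ is the only path of length at most four from $b'$ to $c'$ in $H-Z$.
There is no path of length at most three from $a'$ to $d'$ in $H-Z$: it would avoid $v$ by the girth condition, and together
with $a'avdd'$ it would contradict Lemma~\ref{lem:short}. A cycle of length at most four that needs both constraints gives two
disjoint paths in $H-Z$ from $\{a',d'\}$ to $\{b',c'\}$, of total length at most three. By planarity they join $a'$ to $b'$ and $d'$
to $c'$, but then each has length at least two. This proves the claim.

By Lemma~\ref{lem:fold}(b), some part $K\subseteq G-Z$ with $p(K)\ge-4$ contains $a',b',c',d'$. By~\eqref{eq:one}, it has a coloring with
$a'\not\equiv d'$. By Lemma~\ref{lem:grow}, with $\alpha$ the third color, we may assume that $v\in V(K)$.
Adding $Z$ and its nine incident edges gives a part of potential at least $-4+45-36=5$.
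\end{proof}

\begin{lemma}\label{lem:three}
Let $x_1ybc_1d_1$, $x_2ybc_2d_2$ and $x_1yx_2s_2s_1$ be three pentagons around $y$. Suppose that all their vertices other than $x_1$ and $x_2$ are
cubic, and that $c_1,d_1,c_2,d_2$ are unmarked. Then $x_1$ and $x_2$ do not both have degree four.
\end{lemma}
\begin{proof}
Suppose they do. By the girth condition and Lemma~\ref{lem:short}, the walk $x_1d_1c_1bc_2d_2x_2s_2s_1$ is an induced cycle.
Let $Z$ consist of its vertices and $y$. Then $|Z|=10$, and $20$ edges are incident with $Z$.

We first show that a coloring of $G-Z$ extends to $G$ unless
\begin{equation}\label{eq:mono}
\text{$c_i'$, $d_i'$ and $x_i'$ have a common color $\alpha_i$, for $i=1,2$.}
\end{equation}
If $c_1'\not\equiv d_1'$, give $d_1$ the color of $c_1'$, and color $x_1,s_1,s_2,x_2,y,d_2,c_2,b,c_1$ in this order.
If $d_1'\not\equiv x_1'$, give $x_1$ the color of $d_1'$, and color $s_1,s_2,x_2,y,d_2,c_2,b,c_1,d_1$ in this order.
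The case $i=2$ is symmetric.

Next, $Z$ is reduced by $d_1'\not\equiv s_1'$ and $d_2'\not\equiv s_2'$. Indeed, given these and~\eqref{eq:mono}, choose a color
$\gamma\notin\{\alpha_1,\alpha_2\}$, taking the common color of $s_1'$ and $s_2'$ if they have one. Color $x_1$ and $x_2$ by $\gamma$,
color $s_1$ and $s_2$ by~\eqref{eq:two}, and finish with $d_1,c_1,d_2,c_2,b,y$.

To check admissibility, note that the other two edges at $x_i$ leave the path $d_ix_is_i$ on opposite sides. By Lemma~\ref{lem:short},
every cycle of $H$ through $d_ix_is_i$ therefore has length at least eight. This excludes a cycle of length at most four with one new edge.
One with both new edges gives two paths in $H-Z$ of total length at most two. If one of them joins $d_1'$ to $s_2'$, we again get a cycle of
length at most seven through $d_1x_1s_1$. Otherwise one joins $s_1'$ to $s_2'$ and has length two, so $d_1'=d_2'$.
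Then the cycle $d_1'd_1x_1yx_2d_2$ contradicts Lemma~\ref{lem:short}.

An obstruction $K$ must contain $d_1',d_2',s_1',s_2'$, and $p(K)\ge-5$. For $v\in\{c_i',x_i'\}\setminus\{z\}$, Lemma~\ref{lem:grow} applies
with any coloring of $K$ and with $\alpha$ the color of $d_i'$, by~\eqref{eq:mono}. After at most four applications, $K$ contains all neighbors of $Z$ outside $Z$.
Adding $Z$ gives a part of potential at least $-5+100-90=5$.
\end{proof}

\section{Configurations at the outer cycle}\label{sec:outer}

A vertex $v$ of $O$ is a \emph{tip} if $d_H(v)=2$, is \emph{light} if $d_H(v)=3$, and is \emph{heavy} if $d_H(v)\ge4$.
The other vertices of $H$ are \emph{internal}, and a cubic internal vertex is \emph{low}.
Thus the marked cubic vertices are the tips, and the unmarked cubic vertices are the low vertices and the unmarked light vertices.
A marked vertex is \emph{strong} if it is a tip or has a marked neighbor.
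Each edge of $O$, and each tip, lies on a unique face, which we call the face \emph{at} that edge or tip.
The two edges of $O$ incident with a light or heavy vertex lie on different faces.

\begin{lemma}\label{lem:tips}
A face containing two adjacent tips is a pentagon. A pentagon has at most three marked vertices.
If it has three tips, then its other two vertices are heavy.
\end{lemma}
\begin{proof}
Let $uabv$ be a path on a face $f$, where $a$ and $b$ are tips, and let $Z=\{a,b\}$. By~\eqref{eq:two}, every coloring of $G-Z$ with
$u\not\equiv v$ extends. If $|f|\ge7$, this inequality is admissible by Lemma~\ref{lem:short}, contrary to~\eqref{eq:one}.
If $f=uabvxy$, then similarly $Z$ is reduced by $u\equiv x$, contrary to Lemma~\ref{lem:fold}(b).

A pentagon $f$ with at least four marked vertices has $p(\pt f)\ge0$, and $\pt f$ is proper because $|O|\ge8$.
Now let $xabcy$ be a pentagon with tips $a,b,c$. Then $x$ and $y$ are unmarked. Suppose that $x$ is cubic, and let $Z=\{x,a,b,c\}$.
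By~\eqref{eq:one}, $G-Z$ has a coloring with $x'\not\equiv\sigma(a)$. If $y$ has color $\sigma(a)$, color $x,a,b,c$ in this order.
Otherwise give $x$ the color $\sigma(a)$, and color $c,b,a$. Either way $G$ is colored, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $xua$ be a subpath of $O$, where $x$ and $a$ are marked and $u$ is unmarked.
\begin{itemize}
\item[(a)] If $u$ is light, then the runs of $x$ and $a$ have at most three vertices in total.
\end{itemize}
Suppose further that $a$ is a tip adjacent to another tip $b$.
\begin{itemize}
\item[(b)] No part $K$ with $p(K)\ge-3$ contains $x$ and avoids $u,a,b$.
\item[(c)] The run of $x$ has one vertex, and the run of $a$ has two.
\item[(d)] If $ytxu$ is a subpath of $O$, where $x$ is a tip and $t$ is light, then $y$ is unmarked.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise $xua$ lies in a subpath $P$ of $O$ with five vertices, four of them marked, and $p(\pt P)=-5$.
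Color $\pt P$ so that $x\equiv a$. By Lemma~\ref{lem:ext}, this extends to $G-e$, where $e$ is the third edge at $u$.
Recoloring $u$ gives a coloring of $G$.

(b) By~\eqref{eq:one}, $K$ has a coloring with $x\not\equiv\sigma(a)$. Adding the path $xuab$ and the spokes at $a$ and $b$ gives a part of
potential at least $-5$. Color it so that $u$ has color $\sigma(a)$. This extends to $G-e$, where $e$ is the third edge at $b$.
Recoloring $b$ and then $a$ gives a coloring of $G$.

(c) The first claim follows from (b). By Lemma~\ref{lem:tips}, the face at $a$ is a pentagon $f=uabcw$, and it does not contain $x$.
If $c$ is marked, then $p(\pt f)=-5$. Give $u$ the color $\sigma(x)$, and color $a,b,c,w$ in this order.
Now $x$ sees a color twice, contrary to Lemma~\ref{lem:ext}.

(d) By (c), $t$ is unmarked and hence cubic. Color $\pt{uab}$, which has potential $-7$, so that $u$ has color $\sigma(x)$.
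This does not extend to $G-\{x,t\}$, since we could then color $t$ and $x$. By Lemma~\ref{lem:chain}(a), some part of $G-\{x,t\}$
containing $u$ has potential at least $-2$. Adding $x$, its spoke and the edge $ux$ gives a part $K$ with $p(K)\ge-1$.
If $y\in V(K)$, then adding the path $xty$ gives a proper part of non-negative potential. So $y\notin V(K)$.
If $y$ is marked, then $p(K\cup\pt y)\ge-5$, and by~\eqref{eq:one} this part has a coloring with $x\equiv y$.
Then $t$ sees a color twice, contrary to Lemma~\ref{lem:ext}.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $xuav$ be a subpath of $O$, where $x$ is strong, $u$ is light and unmarked, and $a$ is a tip. Then $v$ is not a tip.
If the face at $a$ is a pentagon $uavjt$, then $t$ is neither cubic nor strong.
\end{lemma}
\begin{proof}
If $v$ is a tip, let $Z=\{u,a,v\}$. If $v$ is not a tip, the face at $a$ is a pentagon and $t$ is cubic, let $Z=\{u,a,t\}$.
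In both cases some part $K\subseteq G-Z$ with $p(K)\ge-3$ contains $x$. This is clear if $x$ has a marked neighbor.
Otherwise $x$ is a tip, and its neighbor $y\ne u$ in $H$ is unmarked. Then $Z\cup\{x\}$ is reduced by $y\equiv\sigma(x)$, since we can color it
greedily, ending with $u$ and $x$. An obstruction contains $y$ and has potential at least $-4$, and we add $x$ with two edges.
By Lemma~\ref{lem:gap}(b), it follows that $v$ is not a tip.

Now consider the second case. If $\sigma(x)=\sigma(a)$, use~\eqref{eq:one} to color $G-\{u,a\}$ with $t\not\equiv\sigma(a)$, give $u$ the color
$\sigma(a)$, and color $a$. So we may assume that $\sigma(x)=3$ and $\sigma(a)=2$. A coloring of $G-Z$ with $x\equiv1$ and $v\not\equiv1$ extends:
give $a$ the color $1$, and color $t$ and $u$. By~\eqref{eq:one} and Lemma~\ref{lem:grow}, we may thus assume that $v\in V(K)$.
Using~\eqref{eq:one} again, color $K$ with $x\equiv1$. This coloring extends to $G-Z$ by Lemma~\ref{lem:ext}, and so $v\equiv1$.

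Add the path $xuav$ and the spoke at $a$ to $K$, and color $a$ by $3$ and $u$ by $2$. The new part has potential at least $-1$.
It avoids $j$, for otherwise adding the path $utj$ would give a proper part of non-negative potential.
Add $j$ and the edge $vj$, and color $j$ by $2$. The potential is at least $-5$ and $t$ sees $2$ twice, contrary to Lemma~\ref{lem:ext}.
Hence $t$ is not cubic.

Finally, suppose that $t$ is marked and has a marked neighbor $s$. Let $P$ be the tree with edges $ux,ua,ut,ts$. Then $p(\pt P)=-5$, and
$\pt P$ has a coloring in which $u$ has color $\sigma(a)$. Extend it to $G-av$ by Lemma~\ref{lem:ext}, and recolor $a$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:double}
Let $vabuc$ be a subpath of $O$, where $a$ and $b$ are tips and $u$ is light and unmarked. Let $f=vabuw$ be the face at $a$, and let $g$ be the
face at $uc$. Then $d_H(w)\ge4$ and $|g|\ge7$.
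\end{lemma}
\begin{proof}
Let $Z=\{a,b,u\}$. A coloring of $G-Z$ extends if $c\equiv w$, by coloring $a,b,u$ in this order. It also extends if $c\equiv v$.
Indeed, if $v$ has color $\sigma(a)$ we use the order $u,b,a$, and otherwise the order $a,b,u$ gives $b$ the color of $c$.
Let $K\subseteq G-Z$ be a part containing $v$ and $c$. If $w\in V(K)$, then adding $Z$ and its seven edges raises the potential by eight.
If $w\notin V(K)$, then adding these together with $w$ and $vw$ raises it by four, and gives a proper part. Hence
\begin{equation}\label{eq:w}
\parbox{0.85\linewidth}{a part $K\subseteq G-Z$ with $v,c\in V(K)$ and $p(K)\ge-4$ is equal to $G-Z$, and has potential exactly $-4$.}
\end{equation}

By Lemma~\ref{lem:tips}, $v$ is not a tip, and so neither $wu$ nor $wv$ lies in $O$. Thus $w$ is heavy or internal.
By Lemma~\ref{lem:short} applied to $vwu$, no path of length at most four joins $v$ to $c$ in $H-Z-w$.
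If $w$ were low, then $Z\cup\{w\}$ would be reduced by $v\equiv c$, as $w$ can be colored first. An obstruction would contradict~\eqref{eq:w}.
So $d_H(w)\ge4$.

Suppose that $g=uwstc$. We claim that $Z$ is reduced by $v\equiv c$ and $w\equiv t$. A loop or a cycle of length three or four through only one
of the two identified vertices is excluded by Lemma~\ref{lem:short}. A cycle through both gives a path of length two or three from $\{v,c\}$ to $\{w,t\}$
in $H-Z$, with no inner vertex in these sets. By the girth condition it joins $v$ to $t$ or $c$ to $w$. Together with $vwuct$ or $cuw$,
respectively, it contradicts Lemma~\ref{lem:short}. This proves the claim.

Let $K$ be an obstruction. It contains both $v$ and $c$, since otherwise it contains $w$ and $t$, and Lemma~\ref{lem:fold}(a) gives a proper
part of positive potential. If $K$ misses $w$ or $t$, then $p(K)\ge-4$, contrary to~\eqref{eq:w}. Otherwise $p(K)\ge-13$, and $K$ misses one of the edges
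$vw$ and $ct$. Add this edge, and apply Lemma~\ref{lem:fold}(a) to $wst$. We obtain a part of $G-Z$ of potential at least $-3$, contrary to~\eqref{eq:w}.

Suppose finally that $g=uwsxtc$. By Lemma~\ref{lem:short}, $Z$ is reduced by $w\equiv x$ and $x\equiv c$. If an obstruction contains only two of $w,x,c$,
then Lemma~\ref{lem:fold}(a) gives a proper part of positive potential. So it contains all three, and Lemma~\ref{lem:fold}(a) applied to $wsx$ and $xtc$
gives a part of $G-Z$ of potential at least $-3$. Adding $u$, $b$ and $a$ in turn, each with two edges, gives a part of non-negative potential that misses $av$.
\end{proof}

\begin{lemma}\label{lem:twolight}
Let $v_1a_1u_1u_2a_2v_2$ be a subpath of $O$, where $a_1,a_2$ are tips and $u_1,u_2$ are light and unmarked. Then the face at $u_1u_2$ is long.
\end{lemma}
\begin{proof}
Suppose that this face is $u_1t_1st_2u_2$, and let $Z=\{a_1,u_1,u_2,a_2\}$. We use the equality $t_1\equiv t_2$, together with $v_1\not\equiv v_2$ if
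$\sigma(a_1)=\sigma(a_2)$, and with $v_1\not\equiv\sigma(a_2)$ otherwise. The inequality lets us give $a_1$ and $a_2$ different colors, and
then~\eqref{eq:two} applies to $u_1$ and $u_2$.

The identification alone is admissible by Lemma~\ref{lem:short}. A path of length at most three from $v_1$ to $v_2$ in $H-Z$ would give a cycle of length
at most eight with both $u_1t_1$ and $u_2t_2$ inside, contrary to the same lemma. By that lemma and the girth condition, each $v_i$ has distance at least
two from $\{t_1,t_2\}$ in $H-Z$. Hence the two constraints reduce $Z$.
By Lemma~\ref{lem:fold}(b), some part of $G-Z$ of potential at least $-4$ contains $v_1,t_1,t_2$. Adding $a_1,u_1,u_2,a_2$ in turn, each with two edges,
gives a part of non-negative potential that misses $a_2v_2$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $vabc$ be a subpath of $O$, where $v$ is unmarked, $a$ is a tip, and $b$ is light and marked. Suppose that the face at $a$ is a pentagon $vabij$.
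If $c$ is a tip, let $Z=\{a,b,c\}$. Otherwise, assume that $j$ is cubic and let $Z=\{a,b\}$.
Then some part of $G-Z$ of potential at least $-4$ contains exactly one of $v$ and $i$.
\end{lemma}
\begin{proof}
The vertex $i$ is unmarked by Lemma~\ref{lem:runs}. The equalities $v\equiv\sigma(a)$ and $i\equiv\sigma(a)$ reduce $Z$ in the first case and
$Z\cup\{j\}$ in the second, since we can color $c$ or $j$, then $b$, then $a$. It suffices to show that an obstruction cannot contain both $v$ and $i$.
If it does, apply Lemma~\ref{lem:fold}(a) to $vji$. This gives a part of $G-Z$ of potential at least $-8$ in the first case and $-7$ in the second.
Add $Z$, its spokes, the edges within $Z$, and the edges $va$ and $bi$. The potential rises by eight or seven, respectively, and the part remains proper.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:longruns}
Let $R=abc\ldots$ be a run that starts with a tip $a$ and a light vertex $b$, and suppose that the face at $a$ is a pentagon $vabij$.
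\begin{itemize}
\item[(a)] If $R$ has four vertices, then $c$ is not a tip, and $j$ is neither cubic nor marked.
\item[(b)] If $R=abc$, the vertex $c$ is a tip, and the face at $c$ is a pentagon, then $i$ is not cubic.
\end{itemize}
\end{lemma}
\begin{proof}
We use the identity $p(K\cup K')=p(K)+p(K')-p(K\cap K')$. If $K$ is proper, then $p(K\cap K')\le0$ by Lemma~\ref{lem:neg}.

(a) Here $p(\pt R)=-1$. If $c$ is a tip or $j$ is cubic, take the part $K$ given by Lemma~\ref{lem:block}. Then $p(K\cup\pt R)\ge-5$, and adding
one of the edges $va$ and $ib$ gives a proper part of non-negative potential. If $j$ is marked, then $\pt R\cup\pt j$ has potential $-5$,
since $j\notin V(R)$ by the girth condition. Coloring it with $a\equiv j$ contradicts Lemma~\ref{lem:ext}.

(b) Let $wcbik$ be the face at $c$, and suppose that $i$ is cubic. Apply Lemma~\ref{lem:block} to both pentagons, obtaining parts $K_1$ and $K_2$ of $G-V(R)$.
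If neither contains $i$, then $K_1\cup K_2$ contains $v$ and $w$, and has potential at least $-8$. Adding $\pt R$, $va$ and $cw$ gives a proper part of
non-negative potential. So one of them contains $i$. Being connected, it also contains $j$ or $k$, say $j$. Add $\pt R$ and $ib$ to it, and then the path $jva$.
The result has potential at least $-4-2+5+1=0$ and misses $cw$, a contradiction.
\end{proof}

\section{Discharging}\label{sec:disch}

Give each face $f$ the \emph{initial charge} $3|f|-12$, each internal vertex $v$ the charge $3d_H(v)-12$, and each vertex $v$ of $O$ the charge $3d_H(v)-9$.
By Euler's formula for $H$, the sum of these charges is $-12$.

Let $u$ be a light vertex with neighbors $x$ and $y$ along $O$. We say that $u$ \emph{points to} $x$ if
\begin{itemize}
\item $u$ is marked, and its run has a tip on the side of $x$ but none on the side of $y$, or
\item $u$ is unmarked, $x$ is a tip, and $y$ is not strong.
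\end{itemize}
In this case $u$ is a \emph{drain} of the face at $uy$, and $y$ is its \emph{partner}. The drain is \emph{double} if $u$ is unmarked and $x$ is
adjacent to another tip. Note that a marked drain is strong. The following rules produce the \emph{primary charge}.

\begin{description}
\item[Rule 1:] Each face sends $3$ to each incident tip. To each incident low vertex it sends $1$ if it is a pentagon, and $3/2$ if it is long.
\item[Rule 2:] Each heavy vertex $u$ divides a charge of $3$ between the faces at its two edges of $O$. If $u$ is unmarked and $uabc$ is a subpath of $O$
with tips $a$ and $b$, then the face at $ua$ gets $3$ if $c$ is marked and $2$ if it is not. If there is no such subpath, or if $u$ is marked, each face gets $3/2$.
\item[Rule 3:] If $u$ is a drain of $f$, then $f$ sends $1$ through $u$ to the other face incident with $u$. For a double drain the amount is $2$.
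\item[Rule 4:] If a marked light vertex $u$ has two tips as neighbors and lies on a long face and a pentagon, then the long face sends $1$ through $u$ to the pentagon.
\end{description}

By Lemma~\ref{lem:gap}(c), Rule 2 is unambiguous, and
\begin{equation}\label{eq:heavy}
\parbox{0.85\linewidth}{if $ux\in E(O)$, $u$ is heavy and $x$ is marked, then $u$ sends at least $1$ to the face at $ux$.}
\end{equation}

\begin{lemma}\label{lem:drain}
Let $u$ be a drain of a face $f$, with partner $y$.
\begin{itemize}
\item[(a)] The vertex $y$ is not a tip, and is not the partner of another drain of $f$.
\item[(b)] If $y$ is also a drain of $f$, then $u$ and $y$ are unmarked and $f$ is long.
\item[(c)] If $u$ is marked and $y$ is not cubic, then $f$ receives at least $1$ from or through $y$.
\item[(d)] If $u$ is double, then $|f|\ge7$, and the neighbor $w\ne y$ of $u$ along $f$ has $d_H(w)\ge4$.
\end{itemize}
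\end{lemma}
\begin{proof}
By definition $y$ is not a tip, so $uy$ is the only edge of $O$ at $y$ that lies on $f$. This gives (a).
Suppose that $u$ is marked. If $y$ is light and marked, then it points to $u$. If $y$ is light and unmarked, then it does not point away from $u$, because $u$ is strong.
These remarks give (c) by~\eqref{eq:heavy}, and (b) by symmetry and Lemma~\ref{lem:twolight}. Part (d) is Lemma~\ref{lem:double}.
\end{proof}

\begin{lemma}\label{lem:long}
Every long face has non-negative primary charge.
\end{lemma}
\begin{proof}
Let $f$ be long. Define the \emph{saving} of a vertex $v$ of $f$ as $3/2$, minus what $f$ sends to or through $v$, plus what $f$ receives from or through $v$.
If $s$ is the sum of the savings, then $f$ has primary charge $\frac32|f|-12+s$. So we need $s\ge3$ if $|f|=6$, $s\ge3/2$ if $|f|=7$, and $s\ge0$ otherwise.
Low vertices save $0$, double drains save $-1/2$, and other drains save $1/2$.

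By Lemma~\ref{lem:tips}, the vertices of $f$ that are neither low nor drains of $f$ can be partitioned into \emph{blocks}: each tip forms a block with its
two neighbors, and every remaining vertex is a block by itself. We claim that every block saves at least $3/2$. This is immediate, except for a block $uav$ with tip $a$
such that $f$ sends charge through $u$ by Rule 4. Then the run of $a$ has at least three vertices. If $v$ is light, it points to $a$, by Lemma~\ref{lem:runs} if
it is marked and by Lemma~\ref{lem:gap}(a) if it is not. If $v$ is heavy,~\eqref{eq:heavy} applies. So $f$ receives at least $1$ from or through $v$, proving the claim.

Let $r$ be the number of blocks. If $r=0$, then by Lemma~\ref{lem:drain}(b) and (d), all vertices of $f$ are unmarked and cubic, and no drain is double.
Hence $s\ge0$, and $|f|\ge8$ by Lemmas~\ref{lem:cubicface} and~\ref{lem:hex}. So let $r\ge1$.
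Deleting the blocks cuts the boundary of $f$ into at most $r$ paths. By Lemma~\ref{lem:drain}(d), a double drain is followed by a block on the side away from its
partner. Therefore a path with negative total saving consists of just one or two double drains, and $s\ge r/2$.
This settles $|f|\ge8$, and also $|f|=7$ when $r\ge3$. If $|f|=7$ and $r=1$, the only path has at least four vertices, so $s\ge3/2$.
If $|f|=7$ and $r=2$, then by parity the paths cannot both have two vertices, so $s\ge3-3/2$.

Finally, let $|f|=6$. No drain is double, so we may assume that $r=1$. By Lemma~\ref{lem:drain}(a) and (b), the partner of a marked drain is a one-vertex block.
Suppose that $f$ has no marked drain. Then all vertices outside the block are cubic, and so is the middle vertex of the block if the block has three vertices.
This contradicts Lemma~\ref{lem:hex}. So $f$ has a marked drain $u$. Its partner $y$ is the block, and the other four vertices are cubic.
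By Lemma~\ref{lem:hex}, $y$ is not cubic. By Lemma~\ref{lem:drain}(c), $s\ge 1/2+5/2$.
\end{proof}

A pentagon is \emph{bad} if it has no tip and its primary charge is negative.

\begin{lemma}\label{lem:bad}
A bad pentagon $f$ has primary charge at least $-1$. It can be written as $vabcd$, where $v$ is not cubic, $a,b,c$ are low, and either
\begin{itemize}
\item $d$ is low, or
\item $d$ is light and unmarked, $dv\in E(O)$, one of $d$ and $v$ is a drain of $f$, and $v$ is not a marked heavy vertex.
\end{itemize}
The other face containing $bc$ is long.
\end{lemma}
\begin{proof}
The face $f$ starts with $3$, and pays $1$ for each low vertex and each drain. So it has at least four such vertices.
If it has no drain, Lemma~\ref{lem:cubicface} gives the first outcome. Otherwise, by Lemma~\ref{lem:drain}(a) and (b), it consists of one drain, its partner,
and three low vertices, and it receives less than $1$. By Lemmas~\ref{lem:cubicface} and~\ref{lem:drain}(c), exactly one of the drain and its partner is cubic.
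The other is not a marked heavy vertex, which would send $3/2$ to $f$. The last claim is Lemma~\ref{lem:pent}.
\end{proof}

We call $v$ the \emph{apex} of $f$, and $b$ and $c$ its \emph{middle vertices}. A middle vertex lies on a long face, and hence on at most two bad pentagons.
Suppose that $b$ is a middle vertex of two of them. They share an edge $by$, and $y$ is adjacent to both apexes.
The vertex $y$ is low. Otherwise the apexes are its neighbors along $O$, so $y$ is not a drain. Both apexes are then marked drains, contrary to Lemma~\ref{lem:gap}(a).
We call $y$ a \emph{fork} with \emph{base} $b$, and we say that the third face at $y$ \emph{supports} $y$. The base is the only cubic neighbor of $y$, so it is unique,
and $y$ is not a middle vertex.

Three further rules produce the \emph{final charge}.
\begin{description}
\item[Rule 5:] Each vertex $v$ with $d_H(v)\ge5$ sends $1/2$ to each incident face.
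\item[Rule 6:] Each bad pentagon receives $1/2$ from each of its two middle vertices.
\item[Rule 7:] The base of a fork $y$ receives $1/2$ from the face supporting $y$ if that face is a pentagon, and from $y$ otherwise.
\end{description}

\begin{lemma}\label{lem:easy}
All vertices, long faces and bad pentagons have non-negative final charge.
\end{lemma}
\begin{proof}
Tips and light vertices end with $0$. A vertex with $d_H(v)=d\ge4$ has primary charge $3(d-4)$, which is at least $d/2$ when $d\ge5$.
A low vertex has non-negative primary charge, and at least $1/2$ if it lies on a long face. Its net loss under Rules 6 and 7 is at most $1/2$, and occurs only if
it lies on a long face. Long faces lose nothing under Rules 5--7. A bad pentagon gains $1$ by Rule 6, and it supports no fork because it has only one non-cubic vertex.
\end{proof}

\begin{lemma}\label{lem:fork}
Let a pentagon $f=x_1yx_2s_2s_1$ support a fork $y$.
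\begin{itemize}
\item[(a)] If $x_i$ is light, then it is marked, and its neighbor along $O$ on the side away from $f$ is unmarked. Neither $x_1$ nor $x_2$ is cubic or a drain of $f$.
\item[(b)] If $s_1$ and $s_2$ are cubic, then some $x_i$ sends $1/2$ to $f$ by Rule 5, or is marked and sends $3/2$ to $f$ by Rule 2.
\end{itemize}
\end{lemma}
\begin{proof}
The vertices $x_1$ and $x_2$ are apexes, and the other vertices of their bad pentagons are unmarked. This gives (a).
In (b), some $x_i$ has degree at least five by Lemma~\ref{lem:three}. If Rule 5 does not apply to it, then it is marked and $d_H(x_i)=4$.
By Lemma~\ref{lem:bad}, its bad pentagon contains no edge of $O$. Hence $f$ contains an edge of $O$ at $x_i$, and Rule 2 applies.
\end{proof}

\begin{lemma}\label{lem:final}
Every pentagon $f$ that is not bad has non-negative final charge.
\end{lemma}
\begin{proof}
The tips of $f$ are consecutive, and there are at most three. We distinguish cases by their number.

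\medskip\noindent\emph{No tip.} We may assume that $f=x_1yx_2s_2s_1$ supports a fork $y$. Forks are pairwise non-adjacent, so $f$ pays at most $1$ by Rule 7.
If one of $s_1,s_2$ is neither low nor a drain of $f$, then $f$ has primary charge at least $1$ by Lemma~\ref{lem:fork}(a). Otherwise $y$ is the only fork that $f$ supports,
and it suffices for $f$ to receive $1/2$. If $s_1$ and $s_2$ are cubic, this follows from Lemma~\ref{lem:fork}(b). If not, then some $s_i$ is a marked drain.
Its partner is $x_i$, and Lemma~\ref{lem:drain}(c) applies.

\medskip\noindent\emph{One tip.} Let $f=uavji$ with tip $a$. The initial charge of $f$ pays for $a$, and $f$ sends nothing to or through $u$ and $v$.
Suppose first that $f$ supports no fork. Then it pays at most $1$ for each of $i$ and $j$, and pays only for low vertices and drains. Consider the possibilities for $u$.
\begin{itemize}
\item If $u$ is heavy or points to $a$, then $f$ receives at least $1$ from or through $u$.
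\item If $u$ is light and unmarked and does not point to $a$, then $f$ pays nothing for $i$, by Lemma~\ref{lem:strong}.
\item Let $u$ be light and marked, with two tips as neighbors. If the other face at $u$ is long, then $f$ receives $1$ by Rule 4. Otherwise the run of $u$ has
three vertices by Lemma~\ref{lem:longruns}(a), and $i$ is not cubic by Lemma~\ref{lem:longruns}(b). Also $i$ is unmarked by Lemma~\ref{lem:runs}. So $f$ pays nothing for $i$.
\item In the remaining case, $u$ is light, and its run has four vertices and starts with $a,u$. By Lemma~\ref{lem:longruns}(a), $f$ pays nothing for $j$.
By Lemma~\ref{lem:gap}(a), $v$ is heavy or points to $a$, and so $f$ receives at least $1$.
\end{itemize}
If the last case occurs for $u$, or symmetrically for $v$, we are done. Otherwise any payment for $i$ is covered at $u$, and any payment for $j$ is covered at $v$.

Now suppose that $f$ supports a fork, say $i$. Then it pays $3/2$ for $i$ and nothing for $j$. If $u$ is heavy, it sends $3/2$ to $f$, unless it is unmarked and followed
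by two tips on its other side. In that case it sends $1$, and by Lemma~\ref{lem:gap}(c) and (d), $v$ is heavy or points to $a$. This gives $f$ another $1$.

If $u$ is light, then by Lemma~\ref{lem:fork}(a) it is marked and points to $a$, so $f$ needs only $1/2$ more. If $v$ is cubic, Lemma~\ref{lem:fork}(b) provides it.
If $v$ is heavy or points to $a$, then Rule 2 or Rule 3 does. Otherwise $v$ is light and marked, and its run is $uavb$ for some tip $b$.
The face at $b$ is long by Lemma~\ref{lem:longruns}(a), so $f$ receives $1$ by Rule 4.

\medskip\noindent\emph{Two tips.} Let $f=uabvw$ with tips $a$ and $b$. Neither $wu$ nor $wv$ lies in $O$, so $w$ is not light.
Thus $f$ needs to receive $3$ if $w$ is not low, $4$ if $w$ is low, and an extra $1/2$ if $w$ is a fork supported by $f$.
An unmarked vertex among $u$ and $v$ supplies at least $2$. This is Rule 2 if it is heavy, and if it is light then it is a double drain of its other face by Lemma~\ref{lem:strong}.
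A marked one supplies at least $1$. Indeed, if $v$ is marked and light and does not point to $b$, then its run is $abvc$ for a tip $c$, and Rule 4 applies by Lemma~\ref{lem:longruns}(a).

By Lemma~\ref{lem:tips}, we may assume that $u$ is unmarked. If $u$ is light, then $f$ receives at least $3$, and $w$ is not low by Lemma~\ref{lem:double}.
If $u$ is heavy, then under Rules 2--4 the face $f$ receives at least $2+2$ when $v$ is unmarked, and at least $3+1$ when $v$ is marked.
If $f$ supports $w$, then by Lemma~\ref{lem:fork}(b) it receives a further $1/2$ by Rule 5, or $v$ is marked and supplies $3/2$ instead of $1$.

\medskip\noindent\emph{Three tips.} By Lemma~\ref{lem:tips}, the other two vertices are unmarked and heavy. Each sends $3$ to $f$, so its final charge is at least $3-9+6=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
By Lemmas~\ref{lem:easy} and~\ref{lem:final}, all final charges in a minimal counterexample are non-negative. Their sum is $-12$, a contradiction.
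\end{proof}

\section{Plane graphs with a precolored cycle}\label{sec:disk}

We now return to ordinary graphs.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For $K\supseteq S$, let $q(K)=5|E(K)\setminus E(S)|-9|V(K)\setminus V(S)|$. It suffices to show that every connected $K$ with $S\subseteq K\subsetneq G$ lies in a connected
$K'\subseteq G$ with $q(K')\ge q(K)+5$, since repeating this step from $K=S$ gives $q(G)\ge5$. If $K$ is not induced, add an edge.
Otherwise take a coloring of $K$ that does not extend to $G$. Contract $K$ to a root, and label each spoke by the color of its former end.
The resulting rooted graph has a critical subgraph. This subgraph is connected by Theorem~\ref{thm:gro} and has potential at least five by Theorem~\ref{thm:rooted}.
Add its edges and non-root vertices to $K$.
\end{proof}

The next theorem handles all precolorings of the outer cycle at once. Its last inequality is a sharp counterpart of the bound on face weights in~\cite{DKT}.

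\begin{theorem}\label{thm:disk}
Let $G$ be a $C$-critical plane graph of girth at least five whose outer face is bounded by the cycle $C$ of length $\ell$. Then $\ell\ge8$,
\[|V(G)|\le 2\ell+3\lfloor\ell/2\rfloor-20\qquad\text{and}\qquad \sum_f(2|f|-9)\le2\ell-14,\]
where the sum is over the inner faces of $G$.
\end{theorem}
\begin{proof}
The graph $G$ is connected by Theorem~\ref{thm:gro}. Let it have $m$ edges and $n=5k+r$ vertices inside $C$, where $0\le r\le4$.
By Theorem~\ref{thm:density}, $m\ge 9k+\lceil 9r/5\rceil+1=9k+2r+1$. So~\eqref{eq:euler} gives $\ell\ge2k+r+8$. Hence $\ell\ge8$, $k\le\lfloor\ell/2\rfloor-4$, and
\[|V(G)|=\ell+(2k+r)+3k\le 2\ell-8+3(\lfloor\ell/2\rfloor-4).\]
The sum over the faces equals $2(2m+\ell)-9(m-n+1)=2\ell-9-(5m-9n)\le2\ell-14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a minimal subgraph of $G$ containing $C$ to which $\phi$ does not extend. It is $C$-critical. The two sides of $C$ can be colored independently, so one of
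them is empty, and we may assume that $C$ bounds the outer face. The upper bound now follows from Theorem~\ref{thm:disk}.

It remains to give the examples. For $\ell=8$, join two opposite vertices of $C$ by a chord and give them the same color.
For $\ell=9$, join a new vertex to every third vertex of $C$, and give its three neighbors distinct colors.

Let $\ell=2k+8$ with $k\ge1$. The graphs below with $k\le2$ appear in the classifications in~\cite{Tho03,DK}.
Take disjoint $5$-cycles $P_i=u_is_iv_ir_iq_i$ for $1\le i\le k$, and add the edges $v_iu_{i+1}$ for $1\le i<k$.
Let $w_0,w_1,\ldots,w_{k+3}$ be every second vertex of $C$, in cyclic order. Add the edges $u_1w_1$ and $v_kw_{k+3}$, and for $1\le i\le k$ the edges
\[s_iw_0,\qquad q_iw_{i+1},\qquad r_iw_{i+2}.\]
The resulting graph is planar, has girth five, and has $7k+8=2\ell+3\lfloor\ell/2\rfloor-20$ vertices.
Color the vertices $w_j$ by $1$, and the rest of $C$ by $2$. In an extension, each of the $k$ cycles $P_i$ would contain a vertex of color $1$.
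Such a vertex must be an end of one of the $k-1$ edges $v_iu_{i+1}$, and each of these edges has at most one end of color $1$. So no extension exists.

For $\ell=2k+9$, modify this graph as follows. Delete $w_1$ and its two neighbors on $C$. Complete the cycle by a path $w_0y_1y_2y_3y_4w_2$ colored $1,2,3,2,3,1$,
and add a vertex adjacent to $y_1$, $y_4$ and $u_1$. The graph is still planar of girth five, and it has $7k+10=2\ell+3\lfloor\ell/2\rfloor-20$ vertices.
The added vertex is forced to have color $1$, so again no extension exists.

In each example with $\ell\ge9$, the vertices not on $C$ have degree three and induce a connected graph. If one of them is deleted, the others can be colored
greedily, in order of decreasing distance from it in that graph. Hence every subgraph containing $C$ to which the precoloring does not extend contains all the vertices.
\end{proof}

\begin{thebibliography}{99}

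\bibitem{DK}
{\sc Dvo\v{r}\'ak, Z., and Kawarabayashi, K.}
Choosability of planar graphs of girth 5. arXiv:1109.2976.

\bibitem{DKT}
{\sc Dvo\v{r}\'ak, Z., Kr\'al', D., and Thomas, R.}
Three-coloring triangle-free graphs on surfaces II. $4$-critical graphs in a disk. arXiv:1302.2158.

\bibitem{DKT3}
{\sc Dvo\v{r}\'ak, Z., Kr\'al', D., and Thomas, R.}
Three-coloring triangle-free graphs on surfaces III. Graphs of girth five. arXiv:1402.4710.

\bibitem{DL}
{\sc Dvo\v{r}\'ak, Z., and Lidick\'y, B.}
$4$-critical graphs on surfaces without contractible $(\le\!4)$-cycles.
{\em SIAM J. Discrete Math. 28} (2014), 521--552.

\bibitem{Gro}
{\sc Gr\"otzsch, H.}
Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel.
{\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8} (1959), 109--120.

\bibitem{KY}
{\sc Kostochka, A., and Yancey, M.}
Ore's conjecture for $k=4$ and Gr\"otzsch theorem. arXiv:1209.1173.

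\bibitem{LP}
{\sc Liu, C.-H., and Postle, L.}
On the minimum edge-density of $4$-critical graphs of girth five. arXiv:1409.5295.

\bibitem{Pos}
{\sc Postle, L.}
3 list coloring graphs of girth at least five on surfaces. arXiv:1710.06898.

\bibitem{PS}
{\sc Postle, L., and Smith-Roberge, E.}
Hyperbolicity theorems for correspondence colouring. arXiv:2303.16997.

\bibitem{PT}
{\sc Postle, L., and Thomas, R.}
Hyperbolic families and coloring graphs on surfaces. arXiv:1609.06749.

\bibitem{Tho94}
{\sc Thomassen, C.}
Gr\"otzsch's 3-color theorem and its counterparts for the torus and the projective plane.
{\em J. Combin. Theory Ser. B 62} (1994), 268--279.

\bibitem{Tho03}
{\sc Thomassen, C.}
The chromatic number of a graph of girth 5 on a fixed surface.
{\em J. Combin. Theory Ser. B 87} (2003), 38--71.

\bibitem{Wal}
{\sc Walls, B.}
{\em Coloring girth restricted graphs on surfaces}.
PhD thesis, Georgia Institute of Technology, 1999.

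\end{thebibliography}
\end{document}
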